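# Marginal Likelihood Asymptotics for Order Selection in Linear Gaussian State-Space Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of latent states in a Kalman filter model is often chosen by comparing marginal likelihoods. A model with more states than the data require is singular, so the Laplace approximation behind the Bayesian information criterion does not apply to it. We determine the learning coefficient and its multiplicity, the two numbers that govern the marginal likelihood. The formulas hold for all numbers of observed variables, fitted states and true states, at every true process satisfying two explicit rank conditions. The resulting expansion is proved for a single stationary trajectory. We also treat correlated noise and obtain the learning coefficients of dynamic factor models.

## 1. Introduction

The linear Gaussian state-space model [9, 13], also called a linear dynamical system, explains a $p$-dimensional time series by an autoregression with $k$ latent states:

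$$x_{t+1}=Ax_t+w_t,\qquad y_t=Cx_t+v_t,\qquad w_t\sim\mathcal N_k(0,Q),\quad v_t\sim\mathcal N_p(0,R).\tag{1.1}$$

All noise vectors are independent, and $A,C,Q,R$ are unknown. The model is the dynamic counterpart of factor analysis and a standard tool in control, econometrics and machine learning.

The order $k$ is rarely known. Its estimation by penalized likelihood has a classical theory [7]. Bayesian methods instead compare marginal likelihoods, which are approximated variationally [3] or by the Bayesian information criterion (BIC) [14]. When $k$ exceeds the true order, the parameters representing the true process form a singular set, and counting dimensions no longer gives the correct penalty.

Watanabe's singular learning theory [15] replaces half the dimension by a *learning coefficient* $\lambda$ with a *multiplicity* $\mathfrak m$. These numbers are the input to the singular BIC [6]. They have been computed for reduced-rank regression [2], deep linear networks [1, 12], factor analysis [4] and probabilistic principal component analysis [5]. For state-space models, the closest earlier work is by Naito and Yamazaki [11]. They extended an analysis of the singularities from scalar states and observations to general dimensions, and derived asymptotic forms for the marginal likelihood. To our knowledge, neither their work nor later work determines $(\lambda,\mathfrak m)$ for an arbitrary true order. Our comparison with [11] rests on its abstract, and any special case that it shares with our results should be credited to it.

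This paper determines $(\lambda,\mathfrak m)$ for model (1.1), for every $p$, every $k$ and every true order $r\le k$. Two regimes appear. For $r<p$, the coefficient solves a quadratic integer problem and the multiplicity is one or two. For $r\ge p$, the coefficient is $p(k+r+1)/2$, and the multiplicity grows by up to $p+1$ with each redundant state.

We work with fiber ideals as in [10], and remove regular coordinates by block elimination as in [2, 4, 5]. Alternating blow-ups with elimination goes back to [2]; see also [1]. The additional difficulty here is that the autocovariances involve all powers of $A$, while $R$ absorbs only the symmetric part of the zeroth term. We address it by comparison with a cyclic network and by a direct volume estimate.

Section 2 describes the model, and Section 3 relates its marginal likelihood to a real log canonical threshold. Section 4 states and proves the main theorem. Section 5 treats other noise structures.

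## 2. Geometry of the State-Space Model

**Definition 2.1.** The parameter space $\Theta_k$ consists of all $\theta=(A,C,Q,R)$ such that $A$ has spectral radius less than one and $Q,R$ are positive definite.

The process is taken to be stationary. Its state covariance $P$ solves $P=APA^\top+Q$, and its autocovariances are

$$\Lambda_0=CPC^\top+R,\qquad \Lambda_l=\mathbb E[y_{t+l}y_t^\top]=CA^lPC^\top\quad(l\ge1).$$

The map $\theta\mapsto(A,C,P,\Lambda_0)$ is an analytic diffeomorphism onto an open set. A change of state basis, $(A,C,P)\mapsto(SAS^{-1},CS^{-1},SPS^\top)$, preserves every $\Lambda_l$.

We mark true values by a star. A triple $(A,B,C)$ is *minimal* if both the columns of the matrices $A^lB$ and the rows of the matrices $CA^l$ span the state space.

**Definition 2.2.** A parameter $\theta_*\in\Theta_r$ is *nondegenerate* if $C_*$ has rank $\min(p,r)$ and the block Hankel matrix $(\Lambda^*_{i+j+1})_{i,j\ge0}$ has rank $r$.

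The second condition says that $A_*$ is invertible and $(A_*,P_*C_*^\top,C_*)$ is minimal. The degenerate parameters form a proper analytic subset of $\Theta_r$. For $k\ge r$, the true process is represented in $\Theta_k$ by

$$\theta^+=\big(A_*\oplus0,\ (C_*,0),\ Q_*\oplus I,\ R_*\big).$$

**Example 2.3.** Let $p=r=1$ and $k=2$. Near $\theta^+$ we can diagonalize $A$. With $C=(f_1,f_2)$ and $PC^\top=(g_1,g_2)^\top$, this gives $\Lambda_l=f_1g_1a_1^l+f_2g_2a_2^l$ for $l\ge1$. The true process is recovered when $\Lambda_0$, $a_1$ and $f_1g_1$ have their true values and $f_2g_2a_2=0$. Thus three sheets of true parameters cross at $\theta^+$.

## 3. Singular Learning Theory for a Stationary Trajectory

For an ideal $\mathcal I$ of real analytic functions, let $|\mathcal I|$ be the largest absolute value in a fixed finite list of generators. At each zero $x$ of $\mathcal I$ there is a pair $(c,m)$ such that, for all sufficiently small balls $U$ around $x$,

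$$\operatorname{vol}\big(U\cap\{|\mathcal I|\le\varepsilon\}\big)\asymp\varepsilon^c|\log\varepsilon|^{m-1},\qquad \int_Ue^{-N|\mathcal I|^2}\asymp N^{-c/2}(\log N)^{m-1},\tag{3.1}$$

as $\varepsilon\to0$ and $N\to\infty$; see [10] and [15, Thm. 7.1]. This pair is the *real log canonical threshold* $\operatorname{RLCT}_x(\mathcal I)$. It is $(0,1)$ for the zero ideal, and we set it to $\infty$ off the zero set. Pairs are ordered so that a smaller pair means a larger volume. Adding a number to a pair means adding it to the first component.

The *fiber ideal* of the model is $\mathcal I_k=\langle\Lambda_l(\theta)-\Lambda_l^*:l\ge0\rangle$. By the Cayley–Hamilton theorem, the lags $l\le k+r$ generate it.

A prior density $\phi$ is *admissible* if it is bounded, has compact support in $\Theta_k$, and is bounded away from zero near $\theta^+$. Let $\ell_N$ be the exact log-likelihood of $y_1,\dots,y_N$, let $\hat\ell_N$ be its maximum over the support of $\phi$, and put $L_N=\int e^{\ell_N}\phi$. As the observations are dependent, we prove the following form of Watanabe's expansion in Appendix A.

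**Proposition 3.1.** *Suppose that $\operatorname{RLCT}_\theta(\mathcal I_k)$ is minimized at $\theta^+$, with value $(2\lambda,\mathfrak m)$. For every admissible prior, $\hat\ell_N=\ell_N(\theta^+)+O_p(1)$ and*

$$\log L_N=\hat\ell_N-\lambda\log N+(\mathfrak m-1)\log\log N+O_p(1).\tag{3.2}$$

*If only the first component is known to be minimized at $\theta^+$, the last two terms are replaced by $O_p(\log\log N)$.*

## 4. Learning Coefficients of State-Space Models

We now state the main result.

**Theorem 4.1.** *Let $p\ge1$ and $0\le r\le k$, and put $s=\min(p,r)$. Let $\theta_*\in\Theta_r$ be nondegenerate. For every admissible prior on $\Theta_k$, expansion (3.2) holds with*

$$\lambda_{kr}=\frac14\Big[p(p+1)-s(s-1)+(k+r)(p+s)-\max_{a\in\{0,\dots,k-r\}}a(p-k-a)\Big]$$

*and*

$$\mathfrak m_{kr}=\begin{cases}1+\sum_{i=1}^{k-r}\big(1+\min(i,p)\big)&\text{if } r\ge p,\\ 2&\text{if } r<p,\ p-k\text{ is odd and }0<p-k<2(k-r),\\ 1&\text{otherwise.}\end{cases}$$

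Throughout, we put $n=k-r$ and $q=p-s$. We first reduce $\mathcal I_k$ to a normal form, and then compute its threshold separately for $q\ge1$ and $q=0$.

### 4.1. Algebraic tools and a realization lemma

The next two facts are standard; see [10, Secs. 2–3].

**Fact 4.2.** *The threshold is independent of the generators and invariant under pullback by an analytic submersion. Points near $x$ have threshold at least $\operatorname{RLCT}_x(\mathcal I)$. On a compact set, the volume in (3.1) is at most of the order given by the smallest local threshold. If two ideals in disjoint variables have thresholds $(c,m)$ and $(c',m')$, their sum has threshold $(c+c',m+m'-1)$.*

In particular, each generator that is a coordinate not occurring in the other generators adds one. We call such generators *regular*.

**Fact 4.3 (Blow-up).** *Suppose that the generators of $\mathcal I$ are functions of $(z,\omega)$, homogeneous of degree two in $\omega\in\mathbb R^{2\kappa}$, where $\kappa>0$. Let $(c,m)$ be the smallest threshold at the points $(z_0,\omega)$ with $\|\omega\|=1$. Then the threshold at $(z_0,0)$ is $(\kappa,1)$ if $\kappa<c$, $(c,m+1)$ if $\kappa=c$, and $(c,m)$ if $\kappa>c$.*

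This is the product rule in the polar coordinates $\omega=x\omega'$, whose Jacobian is $x^{2\kappa-1}$.

Suppose that a Lie group acts analytically and preserves $\mathcal I$. A submanifold $\mathcal S$ through $x$ is a *slice* if every point near $x$ is moved into $\mathcal S$ by a group element that depends analytically on the point and is the identity at $x$. The action map on the product of the group and $\mathcal S$ is then a submersion at $(1,x)$. Hence the threshold may be computed on $\mathcal S$.

The following construction uses the Hankel matrix as in classical realization theory [8]. Fix a minimal triple $(A_*,B_*,C_*)$ with $r$ states, where $B_*$ has $p$ columns and $C_*$ has $p$ rows. Scan the columns $A_*^lB_*e_j$ in order of increasing $(l,j)$, and select those independent of their predecessors. For each $j$, the selected exponents form an initial segment. Select $r$ rows $e_i^\top C_*A_*^l$ in the same way. We use these index sets for triples of any size.

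Let $\mathcal S$ be the set of triples on $\mathbb R^d=X\oplus Y$, with $X=\mathbb R^r$, whose selected columns are the standard basis of $X$ and whose selected rows are independent and vanish on $Y$. Subscripts denote blocks. On $\mathcal S$, define:

- $B'$, whose $j$th column is the $Y$-part of the first unselected column $A^lBe_j$;
- $C'$, whose $i$th row is the $Y$-part of the first unselected row $e_i^\top CA^l$;
- $\tau\in\mathbb R^{2pr}$, consisting of $C_X$ and the $X$-parts of the $p$ columns just named.

Let $\tau_*$ be the value of $\tau$ for the minimal triple, written in the basis of its selected columns.

**Lemma 4.4.** *At any triple with $CA^lB=C_*A_*^lB_*$ for all $l\ge0$, the set $\mathcal S$ is a slice for $\mathrm{GL}_d$, after a fixed change of basis. It has coordinates $(\tau,A_{YY},B',C')$, and on it*

$$\langle CA^lB-C_*A_*^lB_*:l\ge0\rangle=\langle\tau-\tau_*\rangle+\langle C'A_{YY}^lB':l\ge0\rangle.$$

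*Proof.* The selected $r\times r$ submatrix of the Hankel matrix $(CA^{i+j}B)_{i,j}$ is invertible near the given triple. So the span of the selected columns is complementary to the common kernel of the selected rows. Choosing bases accordingly proves the slice property.

On $\mathcal S$, the vector $\tau$ determines $(A_{XX},B_X,C_X)$. The columns of $(B_Y,A_{YX})$ are those of $B'$ together with zero columns. If $c=(c_X,0)$ is a selected row, the $Y$-part of $cA$ is $c_XA_{XY}$, which is either zero or a row of $C'$. The rows $c_X$ form a basis determined by $\tau$. Hence the rows of $A_{XY}$ and $C_Y$ are analytic linear combinations of those of $C'$, which can be prescribed freely. This gives the coordinates.

Expand $CA^lB$ in blocks. Every term passing through $Y$ contains a factor in $\langle C'A_{YY}^jB':j\ge0\rangle$. This proves the inclusion $\subseteq$.

Conversely, call the left side $\mathcal J$. The entries of $\tau$ are analytic functions of Hankel entries, so $\tau-\tau_*\in\mathcal J$. The Schur complement of the selected submatrix vanishes for the true Hankel matrix, so its entries lie in $\mathcal J$. Its entry at a row $c$ and a column $b$ is $c_Yb_Y$. The module generated by the columns is $A$-invariant and contains $X$. The module of their $Y$-parts is therefore $A_{YY}$-invariant, and it contains the columns of $B'$. Thus $C'A_{YY}^lB'\in\mathcal J$. ∎

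### 4.2. Reduction to a normal form

For $A\in\mathbb R^{n\times n}$, $F\in\mathbb R^{s\times n}$, $G\in\mathbb R^{n\times s}$ and $E\in\mathbb R^{q\times n}$, define

$$\Gamma_l=\begin{pmatrix}F\\E\end{pmatrix}A^l\,(G,\ E^\top),\qquad \mathcal L=\langle\Gamma_0-\Gamma_0^\top\rangle+\langle\Gamma_l:l\ge1\rangle.$$

The generators are homogeneous in $A$ and in $(F,G,E)$. Hence the origin has the smallest threshold, which also gives the order of the volume on every bounded neighborhood of the origin.

**Proposition 4.5.** *The threshold of $\mathcal I_k$ is minimized at $\theta^+$, where it equals*

$$\binom{p+1}2+r(p+s)-\binom s2+\operatorname{RLCT}_0(\mathcal L).$$

*Proof.* Use the coordinates $(A,C,P,\Lambda_0)$. The entries of $\Lambda_0-\Lambda_0^*$ are $\binom{p+1}2$ regular generators. After a fixed linear transformation of $y_t$, the last $q$ rows of $C_*$ vanish. Write

$$C=\begin{pmatrix}F\\E\end{pmatrix},\qquad B=PC^\top=(G,\tilde E),$$

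where $F$ has $s$ rows. The remaining ideal is $\mathcal J=\langle CA^lB-C_*A_*^lB_*:l\ge1\rangle$. Fix one of its zeros.

**Step 1: the zero eigenvalue.** Spectral projection gives a slice on which $A=A_V\oplus A_W$, with $A_V$ invertible and $A_W$ nilpotent at the fixed point. The polynomials $\chi_{A_V}\chi_{A_*}$ and $z\chi_{A_W}$ are coprime, where $\chi$ denotes the characteristic polynomial. So there is a polynomial $u(z)$ with analytic coefficients that is congruent to $1$ modulo the first and to $0$ modulo the second. Since $u(0)=0$, the entries of $CA^lu(A)B-C_*A_*^lu(A_*)B_*$ lie in $\mathcal J$ for all $l\ge0$. Therefore

$$\mathcal J=\langle C_VA_V^lB_V-C_*A_*^lB_*:l\ge0\rangle+\langle C_WA_W^lB_W:l\ge1\rangle.\tag{4.1}$$

**Step 2: the true states.** Apply Lemma 4.4 on $V=X\oplus Y$. The selection includes all columns of $G$ and all rows of $F$, and nothing from $\tilde E$ or $E$. Thus $G_X=\binom{I_s}{0}$, $G_Y=0$ and $F_Y=0$. The matrix $M=F_XG_X$ is part of $\tau$, and its true value is symmetric positive definite. In particular, $F$ has rank $s$.

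The equation $G=PF^\top$ then has a symmetric solution $P$ exactly when $FG=M+F_WG_W$ is symmetric, and its solutions form an affine space of constant dimension. On the slice, the antisymmetric part of $M$ is thus no longer a coordinate. It contributes instead the generators

$$F_WG_W-(F_WG_W)^\top.\tag{4.2}$$

If $q=0$, the other $2pr-\binom p2$ entries of $\tau-\tau_*$ are regular, and the free part of $P$ does not occur in the ideal.

If $q\ge1$, then $s=r$ and $\tau=(A_{XX},M,E_X,\tilde E_X)$. Put $Z=Y\oplus W$. The free part of $P$ is $\Pi=P_{ZZ}$, and $MP_{XZ}=G_Z^\top-F_Z\Pi$. The generators coming from $A_{XX}$, $E_X$ and the symmetric part of $M$ are regular. Modulo $E_X$, we have $\tilde E_Z=\Pi E_Z^\top$, and $\tilde E_X$ may be replaced by

$$(G_Z^\top-F_Z\Pi)E_Z^\top.\tag{4.3}$$

In both cases there are $r(p+s)-\binom s2$ regular generators.

**Step 3: the remaining ideal.** Let $F'$ and $G'$ be the first $s$ rows of $C'$ and the first $s$ columns of $B'$. On the $n$-dimensional space $Z=Y\oplus W$, put

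$$\hat A=A_{YY}\oplus A_W,\qquad \hat\Gamma_l=\begin{pmatrix}(F',F_W)\\E_Z\end{pmatrix}\hat A^l\left(\begin{pmatrix}G'\\G_W\end{pmatrix},\ \Pi E_Z^\top\right)=\hat\Gamma_l^Y+\hat\Gamma_l^W,$$

omitting $E_Z$ and $\Pi$ if $q=0$. The remaining generators are $\hat\Gamma_l^Y$ for $l\ge0$, $\hat\Gamma_l^W$ for $l\ge1$, and (4.2)–(4.3). Modulo $\hat\Gamma_0^Y$, the last two are the entries of $\hat\Gamma_0-\hat\Gamma_0^\top$, up to sign.

At the fixed point, $A_{XY}A_{YY}^lA_{YX}=0$ for all $l$. A Schur complement gives $\chi_{A_V}=\chi_{A_{XX}}\chi_{A_{YY}}$, so $A_{YY}$ is invertible. The argument for (4.1) now shows that the remaining ideal is

$$\langle\hat\Gamma_0-\hat\Gamma_0^\top\rangle+\langle\hat\Gamma_l:l\ge1\rangle.$$

With $\hat A$ unrestricted, this ideal is $\mathrm{GL}_n$-invariant. Block diagonal $\hat A$ is one slice for this action. Another is $\Pi=I$, on which the ideal is $\mathcal L$. So its threshold is that of $\mathcal L$ at some point. At $\theta^+$, this point is the origin. ∎

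### 4.3. Blow-ups of cyclic networks

Write $f_i$ for the rows of $F$ and $g_i$ for the columns of $G$. We compare $\mathcal L$ with

$$\mathcal N=\langle f_ig_j:j<i\rangle+\langle FE^\top\rangle+\langle\Gamma_l:l\ge1\rangle.$$

**Lemma 4.6.** *For fixed $(A,G,E)$ and $K>0$, with the entrywise maximum norm on $F$,*

$$\operatorname{vol}\{F:\|F\|\le K,\ |\mathcal L|\le\varepsilon\}\le\operatorname{vol}\{F:\|F\|\le2K,\ |\mathcal N|\le2\varepsilon\}.$$

*Proof.* Given $f_1,\dots,f_{i-1}$, the condition $|\mathcal L|\le\varepsilon$ confines certain linear forms in $f_i$ to intervals of length $2\varepsilon$. These forms are exactly the generators of $\mathcal N$ that involve $f_i$. The difference of two solutions satisfies the corresponding centered bounds. Now integrate one row at a time. The generators not involving $F$ are the same for both ideals. ∎

A *network* has vertices $v=0,\dots,s$, taken modulo $s+1$, and the following data:

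- spaces $V_v=\mathbb R^{d_v}$ and maps $T_v:V_{v-1}\to V_v$;
- $\alpha_v$ *inputs* at $v$, the columns of a matrix $B_v$;
- $\beta_v$ *outputs* at $v$, the rows of a matrix $C_v$;
- a $q'\times d_0$ matrix $E$, whose rows are further outputs at $0$ and whose transposed rows are further inputs at $0$.

The ideal of the network is generated by all products of an output, any number of consecutive maps $T_v$, and an input, except for the entries of $EE^\top$. The entries of the $B_v$, $C_v$ and $E$ are the *port variables*. Let $2\kappa$ be their number. The generators are quadratic in them.

The ideal $\mathcal N$ arises when $d_v=n$, $T_0=A$, $q'=q$, and for each $v\ge1$ we have $T_v=I$, an input $g_v$ at $v$ and an output $f_v$ at $v-1$. The conditions $T_v=I$ define a slice for changes of basis in $V_1,\dots,V_s$. So we may let all $T_v$ vary.

**Lemma 4.7 (Pivots).** *At a zero of a network ideal with a nonzero port variable, the threshold equals an increment plus the threshold of a smaller network, as follows.*

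| Case | Increment | Decreased by one | Increased by one |
|---|---|---|---|
| (a) $B_v\ne0$ | $\beta_v+q'1_{v=0}$ | $d_v,\ \alpha_v$ | $\alpha_{v+1}$ |
| (b) $C_v\ne0$ | $\alpha_v+q'1_{v=0}$ | $d_v,\ \beta_v$ | $\beta_{v-1}$ |
| (c) $E\ne0$ | $\alpha_0+\beta_0+1_{s=0}$ | $d_0,\ q'$ | $\alpha_1,\ \beta_s$ |

*Proof.* In case (a), rotate $V_v$ and rescale a column to obtain a slice on which this column is $e_1$. The entries of $C_ve_1$, and of $Ee_1$ if $v=0$, are generators and coordinates. Form the smaller network by compressing all data to $e_1^\perp\subset V_v$, deleting the input $e_1$, and adding the compression of $T_{v+1}e_1$ as an input. Case (b) is the transpose of (a).

In case (c), use $\mathrm O(d_0)\times\mathrm{GL}_{q'}$ to arrange $E=1\oplus E'$. The entries of $C_0e_1$ and $e_1^\top B_0$, and $e_1^\top T_0e_1$ if $s=0$, are generators and coordinates. Compress to $e_1^\perp\subset V_0$, replace $E$ by $E'$, and add the compressions of $T_1e_1$ and $e_1^\top T_0$ as an input and an output.

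In each case, insert $I=e_1e_1^\top+(I-e_1e_1^\top)$ wherever a product visits the vertex concerned. In (a), each resulting term has as a factor its segment after the last visit to $e_1$, or the whole compressed product if there is no visit. In (c), each term factors into the segments between visits to $e_1$. These segments are generators of the smaller network or the listed coordinates. So the old ideal is contained in the ideal they generate.

The same expansion gives the reverse inclusion by induction on the length of the product. In (a), one treats the products starting at $e_1$ first. The listed coordinates are thus regular, and Fact 4.2 applies. ∎

Call a stage *closed* if all port variables vanish at the current point. Starting from a zero of $\mathcal N$, pivot until the stage is closed. If $\kappa>0$, pass to a point with the same maps $T_v$ and nonzero port variables, as in Fact 4.3, and repeat. A *branch* of this procedure ends when $\kappa=0$ or when it leaves the zero set. It is finite because every pivot decreases $\sum_vd_v$.

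At each stage, let $c$ be $\kappa$ plus the sum of the increments so far. Attach to a branch the minimum of $c$ over its closed stages, together with the number of closed stages attaining it. By Fact 4.3 and Lemma 4.7, the threshold is the smallest pair attached to a branch. Define

$$c_a=\tfrac12\big[n(2s+q)+a(a+n-q)\big].$$

**Lemma 4.8.** *After $a$ pivots of type (c) and $b$ pivots of types (a) or (b) at vertex $0$,*

$$d_{v-1}+\alpha_v=d_v+\beta_{v-1},\qquad \sum_v\alpha_v=\sum_v\beta_v=s+a,\tag{4.4}$$

$$2c=n(2s+q)+a(n+1-q)+b(q-a)+\sum_v\Big[\binom{\alpha_v}2+\binom{\beta_v}2\Big].\tag{4.5}$$

*At a closed stage, $\alpha_v,\beta_{v-1}\le1$ for $1\le v\le s$. Consequently $\alpha_0,\beta_s\ge a$ and $c\ge c_a+b(q-a)/2$.*

*Proof.* The identities hold initially, and the table shows that (4.4) is preserved. Also $d_0=n-a-b$ and $q'=q-a$. We check (4.5) using $2\kappa=\sum_vd_v(\alpha_v+\beta_v)+q'd_0$ and (4.4).

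For $s\ge1$, a pivot of type (a) changes $2c$ by

$$\beta_v-\alpha_v+1+d_{v+1}-d_v+q'1_{v=0}=\alpha_{v+1}-(\alpha_v-1)+q'1_{v=0}.$$

For $s=0$, the change is $q'$. Type (b) is symmetric. For every $s$, type (c) changes $2c$ by

$$\alpha_1+\beta_s+d_0+1-q'=\alpha_1+\beta_s+(n+1-q)-b.$$

These are also the changes of the right side of (4.5).

For $1\le v\le s$, consider the square matrix

$$\begin{pmatrix}T_v&B_v\\C_{v-1}&0\end{pmatrix}$$

at the current point. Initially its corank is at most one, because $T_v=I$. The regular coordinates of a pivot vanish at the point. Hence, up to invertible row and column operations, a pivot either leaves this matrix unchanged or deletes a unit column or row together with the row or column of its nonzero entry. The corank is preserved. Passing from zero to nonzero port variables cannot increase it.

At a closed stage the rank is at most $\min(d_{v-1},d_v)$, so the corank is at least $\max(\alpha_v,\beta_{v-1})$. The remaining claims follow from (4.4) and (4.5). ∎

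### 4.4. Fewer true states than observed variables

**Proposition 4.9.** *If $q\ge1$, then $\operatorname{RLCT}_0(\mathcal L)=(\underline c,\mu)$, where $\underline c=\min_{0\le a\le n}c_a$ and $\mu$ is the number of minimizers.*

*Proof.* We may assume $n\ge1$. There are one or two minimizers, and each satisfies $a<q$.

**Step 1: a lower bound on the volume.** Fix $E$ with $\|E\|\le1$, and rotate $\mathbb R^n$ so that its columns are orthogonal. Let $\eta_i$ be the larger of $\sqrt\varepsilon$ and the norm of the $i$th column. On the set

$$|A_{ij}|\le\frac{\varepsilon}{\eta_i\eta_j},\qquad |G_{ij}|\le\eta_i,\qquad |F_{ji}-G_{ij}|\le\frac\varepsilon{\eta_i},$$

we have $|\mathcal L|\lesssim\varepsilon$. This set has volume of order $\varepsilon^{ns}\prod_i(\varepsilon/\eta_i^2)^n$.

The ordered singular values of $E$ have density proportional to $\prod_i\sigma_i^{|n-q|}\prod_{i<j}(\sigma_i^2-\sigma_j^2)$. Taking $a$ of them of order one and the others of order $\sqrt\varepsilon$ gives total volume $\gtrsim\varepsilon^{c_a}$. If $c_a=c_{a+1}$, then $q-n=2a+1$. Letting $\sigma_{a+1}$ range between these two scales then gives the additional factor $\int d\sigma/\sigma\asymp|\log\varepsilon|$. Hence $\operatorname{RLCT}_0(\mathcal L)\le(\underline c,\mu)$.

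**Step 2: critical stages.** By Lemma 4.8, every closed stage has $c\ge\underline c$. Call it *critical* if equality holds. Then $a$ is a minimizer and $b=0$.

If $a\ge1$, equality in (4.5) also forces $\alpha_0=\beta_s=a$. By (4.4), all $d_v$ then equal $n-a$. So each minimizer $a\ge1$ contributes at most one critical stage to a branch. If $a=0$, equality forces $\alpha_0\le1$.

When $q\ge n+2$, zero is not a minimizer, and Lemma 4.6 finishes the proof. Assume from now on that $q\le n+1$, so that $\underline c=c_0$. Apply Fact 4.3 to $\mathcal L$, with $\omega=(F,G,E)$ and $\kappa=c_0$. It suffices to show that near each zero with $A=0$ and $\omega\ne0$,

$$\operatorname{vol}\{|\mathcal L|\le\varepsilon\}=\begin{cases}o(\varepsilon^{c_0})&\text{if } q\le n,\\ O(\varepsilon^{c_0})&\text{if } q=n+1.\end{cases}\tag{4.6}$$

Near any point with $E\ne0$, this follows from Lemma 4.6 by starting with a pivot of type (c).

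It remains to consider $E=0$. The ideal is preserved by $(A,F,G)\mapsto(A^\top,G^\top,F^\top)$ and by permuting the pairs $(f_i,g_i)$. So we may assume $g_1\ne0$. Rotating, and rescaling the first pair, we work on the slice $g_1=e_1$.

**Step 3: either $q\le n$, or $f_1e_1\ne1$ at the point.** Write $A=(y,\bar A)$ and $E=(Ee_1,\bar E)$, and let

$$\Delta=\det(y,Ay,\dots,A^{n-1}y).$$

Column operations show that $A$ may be replaced here by $(0,\bar A)$. So $\Delta$ is homogeneous of degree $n$ in $y$. It is not identically zero, as one sees by taking $y=e_n$ and $(0,\bar A)$ the upward shift.

On $\{|\mathcal L|\le\varepsilon\}$, we have $f_1A^ly=O(\varepsilon)$ for $0\le l<n$, and $Ee_1=Ef_1^\top+O(\varepsilon)$. Cramer's rule gives

$$|\Delta|\,\|Ee_1\|\lesssim\varepsilon\|y\|^{n-1}(\|y\|+\|E\|).\tag{4.7}$$

If $f_1e_1\ne1$ at the point, we also have

$$\|Ee_1\|\lesssim\varepsilon+\|\bar E\|.\tag{4.8}$$

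Neither condition involves $F$, so we may retain them when applying Lemma 4.6.

In $\mathcal N$, pivot on $e_1$ successively at the vertices $1,\dots,s$. This produces $s-1$ regular generators and a network with

$$d_0=n,\qquad d_v=n-1\ \ (v\ge1),\qquad \alpha_1=0,\qquad \alpha_v=1\ \ (v\ne1).$$

Here $T_0=\bar A$, the map $T_1$ deletes the first coordinate, and the other $T_v$ are identities. These conditions again define a slice. Let $\mathcal H$ be the ideal of this network. From now on, let $\omega\in\mathbb R^{2\kappa}$ denote its port variables, which include $y$ and $E$. By (4.5), $s-1+\kappa=c_0$.

Consider a branch continuing from a point with $\|\omega\|=1$. Suppose it reaches a critical stage with $a=0$. Since no pivot occurred at vertex $0$, we still have $\alpha_1=0$, and hence $\alpha_v=1$ for $v\ne1$. Then (4.4) and $\beta_{v-1}\le1$ give $d_v\ge n-1$ for $v\ge1$. No dimension has decreased, which is impossible.

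A critical stage with $a\ge1$ requires $q=n+1$, $a=1$ and all $d_v=n-1$. It is therefore reached by a single pivot of type (c), after which all port variables vanish. This requires all entries of $\omega$ outside $Ee_1$ to vanish.

Now write $\omega=x\omega'$ with $\|\omega'\|=1$. The region $x<\varepsilon^{3/4}$ contributes $o(\varepsilon^{c_0})$. Outside it, and when $q=n+1$, condition (4.8) keeps $\omega'$ away from the exceptional points just found. Thus $(\bar A,\omega')$ stays in a fixed compact set $\Omega$ on which, for some $\eta>0$,

$$\operatorname{vol}\big(\Omega\cap\{|\mathcal H|\le\delta\}\big)\lesssim\min(1,\delta^{\kappa+\eta}).$$

Let $\psi$ be the value of $|\Delta|\,\|Ee_1\|$ at $(\bar A,\omega')$. It is positive almost everywhere, and (4.7) gives $\psi\lesssim\varepsilon/x$. Substituting $\delta=\varepsilon/x^2$, we bound the remaining volume by a constant times

$$\varepsilon^{c_0}\int_0^\infty\delta^{-\kappa-1}\operatorname{vol}\big(\Omega\cap\{|\mathcal H|\le K\delta,\ \psi\le K\sqrt{\varepsilon\delta}\}\big)\,d\delta,$$

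where $K$ is a constant. The integral tends to zero by dominated convergence. This proves (4.6) in this case.

**Step 4: $q=n+1$ and $f_1e_1=1$ at the point.** Write $f_1=\varphi\cdot(1,u)$ with $\varphi\in[\tfrac12,2]$. Rotate the rows of $E$ so that

$$E=\begin{pmatrix}\xi&w\\0&E'\end{pmatrix},\qquad \xi\ge0.$$

This introduces the weight $\xi^{q-1}d\xi$. The condition $|\mathcal L|\le\varepsilon$ implies

$$\varphi(\xi+wu^\top)=\xi+O(\varepsilon),\qquad E'u^\top=O(\varepsilon).\tag{4.9}$$

For fixed $(\xi,w,u)$, the first relation confines $\varphi$ to a set of measure $O(\varepsilon/\xi)$.

Regard each row $e$ of $E$ as a pair $(e,e^\top)$, alongside the pairs $(f_i,g_i)$. The generators of $\mathcal L$ are $fg'-f'g$ and $fA^lg'$, for all pairs $(f,g)$, $(f',g')$ and all $l\ge1$. They remain $O(\varepsilon)$ under changes of basis, bounded linear combinations of pairs, and perturbations of size $O(\varepsilon)$.

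Apply the change of basis $(A,f,g)\mapsto(SAS^{-1},fS^{-1},Sg)$ with

$$S=\begin{pmatrix}\sqrt\varphi&\sqrt\varphi\,u\\0&I\end{pmatrix}.$$

The pair $(f_1,g_1)$ becomes $\sqrt\varphi\,(e_1^\top,e_1)$. By (4.9), the pairs from $(0,E')$ change by $O(\varepsilon)$. Up to a bounded multiple of $(e_1^\top,e_1)$ and an error $O(\varepsilon)$, the pair from $(\xi,w)$ becomes

$$\hat f_1=(0,w'),\qquad \hat g_1=(0,w)^\top,\qquad\text{where } w'=w-\xi u.$$

We thus obtain a bounded configuration with $\hat E=1\oplus E'$, first pair $(\hat f_1,\hat g_1)$, and $|\mathcal L|\lesssim\varepsilon$. Let $v(\varepsilon)$ be the volume of the set of all such configurations. The transformation of $A$ and of the other pairs has Jacobian of order one, and $du=\xi^{-(n-1)}dw'$. Hence the volume in (4.6) is at most a constant times

$$\varepsilon\,v(\varepsilon)\int_0^1\xi^{q-n-1}d\xi=\varepsilon\,v(\varepsilon).$$

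Finally, add $(t'e_1^\top,te_1)$ to $(\hat f_1,\hat g_1)$, with $|t|\le1$ and $|t-t'|\le\varepsilon$. This produces a set of volume of order $\varepsilon v(\varepsilon)$ in the slice $E=1\oplus E'$, on which $|\mathcal L|\lesssim\varepsilon$. The case $E\ne0$ of (4.6) gives $\varepsilon v(\varepsilon)=O(\varepsilon^{c_0})$. ∎

### 4.5. At least as many true states as observed variables

Put $\nu_n=\sum_{i=1}^n\min(i,p)$.

**Proposition 4.10.** *If $q=0$, then $\operatorname{RLCT}_0(\mathcal L)=(np,\ 1+n+\nu_n)$.*

*Proof.* Assume $n\ge1$ and put $p'=\min(n,p)$. For a positive semidefinite matrix $M$, let $\pi_i(M)$ be the square root of the product of all its eigenvalues except the $i-1$ smallest. We work on the set $\|A\|\le\frac12$, $\|F\|,\|G\|\le1$, using operator norms.

**Step 1: integration over $F$.** Define

$$W=\sum_{l\ge0}A^l(GG^\top+\varepsilon^2I)(A^\top)^l,\qquad H=W-GG^\top=AWA^\top+\varepsilon^2I.$$

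By the Cayley–Hamilton theorem, $\sum_{l\ge1}\|FA^lG\|^2\asymp\sum_{l=1}^n\|FA^lG\|^2$ uniformly. Up to constants, the conditions $\|F\|\le1$ and $|\mathcal L|\le\varepsilon$ therefore say that

$$\operatorname{tr}(FHF^\top)+\|FG-G^\top F^\top\|^2\le\varepsilon^2.$$

Substitute $F=\varepsilon\tilde FW^{-1/2}$, and use rotations to make $W^{-1/2}G$ rectangular diagonal with entries $\gamma_1\ge\gamma_2\ge\cdots$. Then $W^{-1/2}HW^{-1/2}$ is diagonal, with entries $\tau_j^2=1-\gamma_j^2$ for $j\le p'$ and $\tau_j^2=1$ otherwise.

The quadratic form in $\tilde F$ splits into blocks. The variable $\tilde F_{jj}$ has coefficient $\tau_j^2$. For $i<j\le p'$, the block of $(\tilde F_{ij},\tilde F_{ji})$ has determinant of order $1-\gamma_i^2\gamma_j^2\asymp\tau_j^2$. All other coefficients are of order one. The volume of $\{|\mathcal L|\le\varepsilon\}$ is thus of order $\varepsilon^{np}J$, where

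$$J=\int\det(W)^{-p/2}\prod_{i=1}^{p'}\pi_i(W^{-1/2}HW^{-1/2})^{-1}\,dA\,dG.$$

**Step 2: rescaling.** Fix a large constant $K$, and write $W\approx W'$ if $K^{-1}W'\preceq W\preceq KW'$. The Haar measure of $\{S\in\mathrm{GL}_n:W\approx SS^\top\}$ is positive, finite and independent of $W$. Insert the integral over this set into $J$.

By the singular value decomposition and orthogonal invariance, we may take $S=\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with decreasing entries. Put $\tilde A=\Sigma^{-1}A\Sigma$ and $\tilde G=\Sigma^{-1}G$. The Jacobian $\det(\Sigma)^p$ cancels $\det(W)^{-p/2}$ up to constants, so

$$J\asymp\int\prod_{i<j}\frac{\sigma_i^2-\sigma_j^2}{\sigma_i\sigma_j}\prod_i\frac{d\sigma_i}{\sigma_i}\int_{W\approx\Sigma^2}\prod_{i=1}^{p'}\pi_i(\tilde A\tilde A^\top+\varepsilon^2\Sigma^{-2})^{-1}\,d\tilde A\,d\tilde G.\tag{4.10}$$

**Step 3: upper bound.** In (4.10), we have $\varepsilon\lesssim\sigma_i\lesssim1$. The matrices $\tilde A$ and $\tilde G$ are bounded, since $AWA^\top\preceq W$ and $GG^\top\preceq W$. For $i<j$, we have $|\tilde A_{ij}|\le\sigma_j/\sigma_i$, and the range of this entry cancels the corresponding factor in the density. The integrals over the $\sigma_i$ contribute $|\log\varepsilon|^n$. It remains to show that

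$$\int\prod_{i=1}^{p'}\pi_i(X^\top X+\varepsilon^2I)^{-1}\lesssim|\log\varepsilon|^{\nu_n},\tag{4.11}$$

where the entries of $X$ on and below the diagonal range over a bounded set, uniformly in the entries above it.

Let $x^\top$ be the last row of $X$, let $X'$ consist of the other rows, and let $X''$ be the leading $(n-1)\times(n-1)$ block. Let $\omega_1\le\dots\le\omega_n$ be the eigenvalues of $X'^\top X'+\varepsilon^2I$, and express $x$ in a corresponding orthonormal eigenbasis. We have $\omega_1=\varepsilon^2$. Moreover, $\omega_{j+1}$ is at least the $j$th smallest eigenvalue of $X''^\top X''+\varepsilon^2I$.

In this basis, the principal minor of $X^\top X+\varepsilon^2I$ on the indices $i,\dots,n$ is at least $(\varepsilon^2+x_i^2)\prod_{j>i}\omega_j$. Consequently,

$$\pi_i(X^\top X+\varepsilon^2I)\ge(\varepsilon^2+x_i^2)^{1/2}\,\pi_i(X''^\top X''+\varepsilon^2I).$$

Integration over $x$ contributes $|\log\varepsilon|^{\min(n,p)}$. Induction on $n$ proves (4.11).

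**Step 4: lower bound.** Put $\eta=1/(4n)$ and $\sigma_0=1$, and restrict to $\sigma_{i+1}/\sigma_i\in[\varepsilon^{2\eta},\varepsilon^\eta]$. This set has logarithmic measure of order $|\log\varepsilon|^n$.

Take $\tilde G$ near the matrix with $\eta$ on its main diagonal and zeros elsewhere. Take $\tilde A$ near the matrix with $\eta$ on its $p$th subdiagonal and zeros elsewhere, and require $|\tilde A_{ij}|\le\eta'\sigma_j/\sigma_i$ for $i<j$, with $\eta'$ small. For these two reference matrices, the columns of the $\tilde A^l\tilde G$ span $\mathbb R^n$. Hence $W\approx\Sigma^2$ holds on fixed small neighborhoods if $K$ is large. So do the constraints on $\|A\|$ and $\|G\|$. The ranges of the entries above the diagonal again cancel the density.

Let $X$ be the lower triangular part of $\tilde A$. Both $\tilde A-X$ and $\varepsilon\Sigma^{-1}$ are $O(\varepsilon^\eta)$. Put $h(j)=\max(p-j,0)^2$ and fix a small $\zeta>0$. For $0\le i-j<p$, restrict to

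$$X_{ij}=\varepsilon^{t_{ij}},\qquad |t_{ij}-\zeta h(i-j)|\le\zeta^2.$$

Fix $0\le l<p'$. A nonzero term in a minor of $X$ of size $n-l$ is a product of entries whose offsets $i-j$ are nonnegative and sum to at most $l(n-l)$. The function $h$ is convex, has negative slope at $l$, and lies strictly above its tangent at $l$ elsewhere. Hence

$$\sum h(i-j)\ge(n-l)h(l)+1$$

unless all offsets equal $l$. For small $\zeta$, every term is therefore bounded by a constant times $\prod_{i-j=l}X_{ij}$, and this product is at least $\varepsilon^\eta$. It follows that

$$\pi_{l+1}(\tilde A\tilde A^\top+\varepsilon^2\Sigma^{-2})\lesssim\prod_{i-j=l}X_{ij}.$$

There are $\nu_n$ entries with $0\le i-j<p$. Each contributes $\int dX_{ij}/X_{ij}\asymp|\log\varepsilon|$ to (4.10). Thus $J\asymp|\log\varepsilon|^{n+\nu_n}$. ∎

### 4.6. Proof of the main theorem

*Proof of Theorem 4.1.* We have $2s+q=p+s$. If $r<p$, then $q-n=p-k$, so

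$$c_a=\tfrac12\big[n(p+s)-a(p-k-a)\big].$$

There are two minimizers in $\{0,\dots,n\}$ exactly when $p-k$ is odd and $0<p-k<2n$. If $r\ge p$, the maximum in the theorem is zero and $n(p+s)/2=np$. The result follows by combining Propositions 4.5, 4.9 and 4.10 with Proposition 3.1. ∎

**Remark 4.11.** We have $\lambda_{kr}>\lambda_{rr}$ for $k>r$, so the Bayes factor against an overfitted model diverges. Its rate can be far smaller than the BIC suggests. If $r<k$ and $p\ge3k-2r-1$, then

$$\lambda_{kr}-\lambda_{rr}=\tfrac12k(k-r),$$

independently of $p$. A dimension count charges at least $p(k-r)/2$.

**Remark 4.12.** The common normalization $Q=I$ is a slice for changes of state basis. It therefore has the same learning coefficients and multiplicities.

## 5. Other Noise Structures

First allow $w_t$ and $v_t$ to be correlated, with an arbitrary positive definite joint covariance matrix. The point $\theta^+$ is defined by padding the cross-covariance with zeros.

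**Theorem 5.1.** *In the model with correlated noise, let the true process have a representation with $r\le k$ states, and let $(\Lambda^*_{i+j+1})_{i,j\ge0}$ have rank $r$. Then (3.2) holds for every admissible prior, with*

$$\lambda=\frac{p(p+1)}4+\frac{p(k+r)}2,\qquad \mathfrak m=k-r+1.$$

*Proof.* Now $\Lambda_l=CA^{l-1}B$ for $l\ge1$, where $B=APC^\top+\operatorname{Cov}(w_t,v_t)$, and $(A,B,C,P,\Lambda_0)$ are coordinates. Lemma 4.4 gives $\binom{p+1}2+2pr$ regular generators and the ideal $\langle C'A_{YY}^lB':l\ge0\rangle$.

This is the ideal of a network with one vertex, $d_0=n$, $\alpha_0=\beta_0=p$ and $q'=0$. A pivot has increment $p$ and decreases $\kappa$ by $p$, so every stage has $c=np$. A branch has at most $n+1$ closed stages.

The point $\theta^+$ corresponds to the origin. From there the bound is attained by making a single input nonzero after each blow-up. The smallest threshold of the network is therefore $(np,n+1)$. ∎

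Dynamic factor models keep the noise independent and restrict $R$ to be diagonal or scalar. Let $t=p$ or $t=1$, respectively. We use the following result of Drton, McCormack and Windisch.

**Fact 5.2 ([5, Thm. 5.1]).** *Let $r\le k<p$ and $\binom{p-k+1}2\ge t$. Let $\Lambda_0^*$ be generic among the matrices $LL^\top+R$ with $L\in\mathbb R^{p\times r}$ and $R$ positive definite of the restricted form. Then the smallest threshold of $\langle CC^\top+R-\Lambda_0^*\rangle$, in the variables $C\in\mathbb R^{p\times k}$ and $R$, is $(c_{\rm st},1)$, where*

$$c_{\rm st}=\tfrac12\big[pk+r(p-k+1)\big]+t.$$

**Theorem 5.3.** *Under the assumptions of Fact 5.2, let $\theta_*$ be nondegenerate. For every admissible prior on the dynamic factor model,*

$$\log L_N=\hat\ell_N-\frac{pk+r(p+k+1)+2t}4\log N+O_p(\log\log N).$$

*Proof.* Work on the slice $P=I$. We show that the smallest first component of the threshold is $c_{\rm st}+rk$ and is attained at $\theta^+$.

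At a zero of the fiber ideal, $CAC^\top=\Lambda_1^*$ has rank $r$. So for fixed $(C,R)$ nearby, there are a bounded matrix $T$ and a rotation of the state space such that $TC=(I_r,0)$. The positive lags determine the leading $r\times r$ blocks of $A,\dots,A^{n+1}$ up to $O(\varepsilon)$. Recursively, they determine $A_{11}$ and $A_{12}A_{22}^lA_{21}$, for $0\le l<n$, up to $O(\varepsilon)$.

The latter expressions are linear in $A_{12}$, so their target values may be replaced by zero as in Lemma 4.6. The network calculation in Theorem 5.1, with $r$ inputs and outputs, bounds the volume of such $A$ by $O(\varepsilon^{r^2+rn}|\log\varepsilon|^n)$. Together with Fact 5.2, this shows that the first component is everywhere at least $c_{\rm st}+rk$.

At $\theta^+$, rotate the observations so that the last $p-r$ rows of $C_*$ vanish. Use the further slice

$$C=\begin{pmatrix}C_{11}&0\\C_{21}&E\end{pmatrix},\qquad C_{11}\text{ lower triangular}.$$

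Take $C_{11},C_{21},A_{11},R$ within $\varepsilon$ of their true values, take $E,A_{12},A_{21}$ within $\sqrt\varepsilon$ of zero, and take $A_{22}$ in a fixed small ball. All generators are then $O(\varepsilon)$. The volume of this set has exponent

$$\binom{r+1}2+r(p-r)+r^2+t+\frac{n(p-r)}2+rn=c_{\rm st}+rk.$$

Proposition 3.1 completes the proof. ∎

## 6. Conclusion and Future Directions

Theorem 4.1 gives the log marginal likelihood of an overfitted Kalman filter model up to a term bounded in probability. Within the nondegenerate class, the penalty depends on the true process only through its order. This is the form of information required by the singular BIC [6].

Three questions remain open here. We have not treated degenerate true processes with independent noise, such as those with a singular transition matrix. Our priors have compact support, so they exclude approaches to unit roots and to singular noise covariances. Finally, for dynamic factor models we have determined the learning coefficient but not its multiplicity.

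## Appendix A. Proof of the Marginal Likelihood Expansion

*Proof of Proposition 3.1.* The argument also covers the models of Section 5. Cover the support of the prior by finitely many closed balls contained in the parameter space. All bounds below are uniform on these balls.

Let $h_i(\theta)$ be the entries of $\Lambda_l-\Lambda_l^*$ for $0\le l\le k+r$, and put $\delta^2=\sum_ih_i^2$. For $l\ge1$, the differences $\Lambda_l-\Lambda_l^*$ satisfy a linear recurrence with characteristic polynomial $\chi_A\chi_{A_*}$. Its roots lie in a fixed disc of radius less than one. These differences are therefore linear combinations of the $h_i$ whose coefficients, together with their derivatives of any fixed order, decay geometrically in $l$.

Let $\Sigma_\theta$ be the covariance matrix of $y=(y_1,\dots,y_N)$. It follows that, for $N>2(k+r)$,

$$\Sigma_\theta-\Sigma_*=\sum_ih_i(\theta)U_i(\theta),\qquad \|\Sigma_\theta-\Sigma_*\|_F^2\asymp N\delta^2.$$

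Here the $U_i$ and their derivatives have operator norms bounded uniformly in $N$.

The eigenvalues of $\Sigma_\theta$ lie in a fixed compact subset of $(0,\infty)$. For the lower bound, note that $v_t$ has a nondegenerate component independent of all state noise. Let $\mu_j$ be the eigenvalues of $\Sigma_\theta^{-1}\Sigma_*$. The Kullback–Leibler divergence then satisfies

$$K_N(\theta)=\tfrac12\sum_j(\mu_j-1-\log\mu_j)\asymp\|\Sigma_\theta-\Sigma_*\|_F^2\asymp N\delta^2.$$

Put $M_i=\Sigma_*^{-1}U_i\Sigma_\theta^{-1}$ and

$$\xi_i(\theta)=\frac{y^\top M_iy-\mathbb E[y^\top M_iy]}{2\sqrt N}.$$

Then

$$\ell_N(\theta)-\ell_N(\theta^+)=-K_N(\theta)+\sqrt N\sum_ih_i(\theta)\xi_i(\theta).$$

Every derivative of $\xi_i$ is a centered Gaussian quadratic form whose variance is bounded uniformly in $N$ and $\theta$. The Sobolev inequality on the balls gives $\xi\coloneqq\max_i\sup_\theta|\xi_i(\theta)|=O_p(1)$. Hence, for positive constants $b_1,b_2,b_3$,

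$$-b_1N\delta^2-b_3\xi^2\le\ell_N(\theta)-\ell_N(\theta^+)\le-b_2N\delta^2+b_3\xi^2.$$

This proves $\hat\ell_N=\ell_N(\theta^+)+O_p(1)$.

Now exponentiate and integrate against the prior. Apply (3.1) on a finite cover of the support for the upper bound, and on a ball around $\theta^+$ for the lower bound. If the threshold is minimized at $\theta^+$, both Laplace integrals have order $N^{-\lambda}(\log N)^{\mathfrak m-1}$, which proves (3.2). If only the first component is minimized there, the two bounds differ by at most a fixed power of $\log N$, which proves the last assertion. ∎
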